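\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{nolistsep}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\rank}{rank}
\newcommand{\on}{\mathsf{On}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\gbc}{\mathsf{GBC}}
\newcommand{\gbac}{\mathsf{GB}+\mathsf{AC}}
\newcommand{\hod}{\mathrm{HOD}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
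\newcommand{\bS}{\mathbb S}
\newcommand{\Vopenka}{Vop\v{e}nka}
\newcommand{\Erdos}{Erd\H{o}s}

\begin{document}

\title{Virtually Rank-Berkeley Cardinals\\ and a Question of Wilson}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
\textsc{Abstract.} Dimopoulos, Gitman and Nielsen proved in $\gbc$ that, in the absence of virtually Berkeley cardinals, $\on$ is virtually pre-Woodin only if it is virtually Woodin. We prove a version of this theorem which applies to one cardinal and one class at a time, uses no global choice, and has an exact hypothesis, stated in terms of virtually rank-Berkeley cardinals. It follows in $\gbc$ that the virtual \Vopenka\ principle holds if and only if $\on$ is virtually Woodin or there is a proper class of $\omega$-\Erdos\ cardinals. We then show that every model of $\zfc$ has a class-generic extension with no $\omega$-\Erdos\ cardinals in which all the former $\omega$-\Erdos\ cardinals are virtually rank-Berkeley. Consequently, a virtually pre-strong cardinal that is not virtually strong need not give rise to an $\omega$-\Erdos\ cardinal, which answers a question of Wilson, and the theorem of Dimopoulos, Gitman and Nielsen can fail without global choice.
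\end{quote}

\tableofcontents

\section{Introduction}

A large cardinal notion which is characterised by elementary embeddings between sets has a \textit{virtual} form, in which the embeddings need only exist in a forcing extension. The first example was Schindler's remarkable cardinals \cite{Schindler}, and the general theory was developed in \cite{BGS} and \cite{GS}. Kunen's Inconsistency does not apply to such embeddings. The clause $\pi(\kappa)>\theta$, which is redundant in the definitions of strong and extendible cardinals, therefore matters for their virtual forms. As in \cite{DGN}, the prefix ``pre'' indicates that it has been left out.

Gitman and Hamkins \cite{GH} showed that the virtual \Vopenka\ principle corresponds to the notions without the clause, and used $0^\#$ to separate these from the notions with it. Wilson \cite{W1} proved that a weakly remarkable cardinal which is not remarkable yields an $\omega$-\Erdos\ cardinal in $L$, and asked whether it yields one in $V$ \cite[Question 1.7]{W1}. Dimopoulos, Gitman and Nielsen obtained such a conclusion at the level of $\on$. They proved in $\gbc$ that if there are no virtually Berkeley cardinals, or equivalently no $\omega$-\Erdos\ cardinals, then $\on$ is virtually pre-Woodin if and only if it is virtually Woodin \cite[Theorem 5.10]{DGN}. They also recast Wilson's question as a request for the same theorem at a single cardinal: if there are no virtually Berkeley cardinals, is every virtually pre-strong cardinal virtually strong \cite[Question 6.3]{DGN}?

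In this paper we find the exact hypotheses under which the prefix can be removed, and we show that the answer to Wilson's question is no.

In Section~\ref{sec.rb} we introduce \textit{virtually $A$-rank-Berkeley} cardinals for a class $A$. When $A$ is a global well-order they are just the virtually Berkeley cardinals.

In Section~\ref{sec.local} we prove, without global choice, that a faintly $A$-pre-strong cardinal is virtually $A$-strong, and a virtually $A$-pre-extendible cardinal is virtually $A$-extendible, unless there is a virtually $A$-rank-Berkeley cardinal above it (Theorem~\ref{thm.local}). Theorem~\ref{thm.exact} gives the converses. Theorem 5.10 of \cite{DGN} follows by taking $A$ to code a global well-order. We also obtain, in $\gbc$, that the virtual \Vopenka\ principle holds if and only if $\on$ is virtually Woodin or there is a proper class of $\omega$-\Erdos\ cardinals. This answers \cite[Question 6.2]{DGN} negatively.

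In Section~\ref{sec.forcing} we prove our main result: an $\omega$-\Erdos\ cardinal stays virtually rank-Berkeley when its Mahloness is destroyed by shooting a club (Theorem~\ref{thm.main}). This gives a counterexample to Wilson's question from the optimal assumption of one $\omega$-\Erdos\ cardinal (Corollary~\ref{cor.wilson}). The construction can be carried out at all $\omega$-\Erdos\ cardinals at once, and this shows that \cite[Theorem 5.10]{DGN} can fail for the definable classes of a model of $\zfc$ (Corollary~\ref{cor.definable}).

Several ingredients come from earlier work. Rank-Berkeley cardinals are due to Schlutzenberg (see \cite{Goldberg}), and least-counterexample arguments like those of Section~\ref{sec.rb} are standard for them. Mohammd \cite{Mohammd} relates them to forms of \Vopenka's principle in $\mathsf{ZF}$. That a failure of strongness produces a fixed point above the critical point goes back to \cite[Theorem 5.4]{BGS} and \cite[Theorem 1.3 and Lemma 2.6]{W1}. Our answer to \cite[Question 6.2]{DGN} extends Wilson's results for $\Delta_2$-definable clubs \cite[Theorem 3.5]{W1} and for singular cardinals \cite[Proposition 1.3]{W2}. In Section~\ref{sec.forcing}, the use of a hull of indiscernibles follows \cite[Theorem 4.17]{GS} and \cite[Lemma 2.5]{W1}, and the forcing is the one which \cite{GH} applies to $\on$. The idea of letting an embedding shift a generic object instead of fixing it is familiar from Prikry forcing, which is used in \cite{ABGL} to obtain exacting cardinals. The new point is that a generic club can be assembled from indiscernible blocks, so that it too can be shifted.

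\section{Preliminaries}

Unless we say otherwise, we work in $\gbac$, G\"odel-Bernays set theory with choice for sets. A model of $\zfc$ with its parametrically definable classes satisfies this theory. The theory $\gbc$ adds a class well-order of $V$. The letter $\theta$ always denotes a regular uncountable cardinal. For classes $A$ and $A'$ we write
\[
\cV^A_\alpha=(V_\alpha,\in,A\cap V_\alpha),\qquad \cH^A_\theta=(H_\theta,\in,A\cap H_\theta),
\]
and $A\oplus A'=(\{0\}\times A)\cup(\{1\}\times A')$. An embedding is \textbf{generic} if it exists in a set-forcing extension.

Given structures $\cM$ and $\cN$ in the same language, consider the game of length $\omega$ in which player I plays $x_n\in\cM$ and player II replies with $y_n\in\cN$. Player II wins if $(x_0,\dots,x_n)$ and $(y_0,\dots,y_n)$ have the same type for every $n$.

\begin{lemma}[{Absoluteness; see \cite[Lemma 2.6 and Proposition 4.1]{BGS}}]\label{lem.abs}
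There is a generic elementary embedding $\cM\to\cN$ if and only if II has a winning strategy in this game. This statement is absolute between transitive models of $\zfc^-$ containing $\cM$ and $\cN$. In particular, it holds in such a model whenever an elementary embedding $\cM\to\cN$ exists in a larger universe.
\end{lemma}

By adding constants, we can apply the lemma to embeddings with a prescribed critical point and finitely many prescribed values. A strategy has rank only finitely above the ranks of the structures, so for $\cM,\cN\in V_{\beta+\omega}$ the existence of a generic embedding is correctly expressed in $V_{\beta+\omega}$.

The following notions are those of \cite[Definitions 4.1--4.3]{DGN}.

\begin{definition}
A \textbf{$(\theta,A)$-embedding} is a generic elementary embedding $\pi\colon\cH^A_\theta\to(M,\in,B)$ which has a critical point, where $M$ is transitive, $H_\theta^M=H_\theta$ and $B\cap H_\theta=A\cap H_\theta$. A cardinal $\kappa<\theta$ is
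\begin{itemize}
\item \textbf{faintly $(\theta,A)$-pre-strong} if it is the critical point of such a $\pi$,
\item \textbf{virtually $(\theta,A)$-pre-strong} if we can also have $M\subseteq V$,
\item \textbf{virtually $(\theta,A)$-pre-extendible} if we can have $(M,\in,B)=\cH^A_\mu$ for some cardinal $\mu$.
\end{itemize}
We delete ``pre'' if we can moreover have $\pi(\kappa)>\theta$. We omit $\theta$ if the property holds for all $\theta>\kappa$, and we omit $A$ if it is empty. We say that $\on$ is \textbf{virtually Woodin} if for every class $A$ there is a virtually $A$-strong cardinal, and similarly with ``faintly'' and ``pre''.
\end{definition}

If $V_\alpha\in H_\theta$, then the target of a $(\theta,A)$-embedding computes $\cV^A_\alpha$ correctly. We use this constantly. By restricting embeddings one sees that the virtually $A$-pre-extendible cardinals are the \textit{weakly virtually $A$-extendible} cardinals of \cite{GH}, which are defined using the $\cV^A_\alpha$. Virtually pre-extendible cardinals are weakly remarkable \cite[Lemma 2.4]{W1}. Virtually strong cardinals are remarkable \cite[Theorem 3.4]{DGN}, and so they are \textbf{$\Sigma_2$-reflecting}, meaning that they are inaccessible and $V_\kappa\prec_{\Sigma_2}V$.

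The \textbf{virtual \Vopenka\ principle} says that every proper class of structures in a common language has two distinct members with a generic elementary embedding between them. The next theorem does not need global choice, as is noted in \cite[Section 3]{W1}.

\begin{theorem}[{Gitman-Hamkins \cite[Theorem 7]{GH}}]\label{thm.GH}
The virtual \Vopenka\ principle holds if and only if for every class $A$ there is a proper class of virtually $A$-pre-extendible cardinals.
\end{theorem}

Following Baumgartner \cite{Baumgartner}, an uncountable cardinal $\eta$ is \textbf{$\omega$-\Erdos} if for every club $C\subseteq\eta$, every regressive $f\colon[C]^{<\omega}\to\eta$ has an infinite homogeneous set. We need the following standard facts (see \cite{Baumgartner,Silver} and \cite[Section 1]{W1}). An $\omega$-\Erdos\ cardinal $\eta$ is Mahlo, satisfies $\eta\to(\omega)^{<\omega}_\lambda$ for all $\lambda<\eta$, and is $\omega$-\Erdos\ in every inner model of $\zfc$. For infinite $\lambda$, the least $\eta$ with $\eta\to(\omega)^{<\omega}_\lambda$, if there is one, is an $\omega$-\Erdos\ cardinal above $\lambda$.

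A cardinal $\delta$ is \textbf{virtually Berkeley} if for every transitive $M\supseteq\delta$ and every $\gamma<\delta$ there is a generic elementary $j\colon M\to M$ with $\gamma<\crit j<\delta$. We can then also require $j$ to fix any given element of $M$ \cite[Proposition 5.4]{DGN}.

\begin{lemma}[Wilson]\label{lem.erdos}
Every $\omega$-\Erdos\ cardinal is virtually Berkeley. If $\delta$ is virtually Berkeley and $\gamma<\delta$, then there is an $\omega$-\Erdos\ cardinal in $(\gamma,\delta]$.
\end{lemma}

\begin{proof}
For the first claim see \cite[Lemma 2.5]{W1} and \cite[Theorem 5.2]{DGN}. For the second we recall the argument of \cite{Silver} and \cite[Lemma 2.8]{W1}. We may assume that $\gamma$ is an infinite cardinal. Given $f\colon[\delta]^{<\omega}\to\gamma$, take a generic $j\colon V_{\delta+\omega}\to V_{\delta+\omega}$ with $j(f)=f$ and $\gamma<\crit j<\delta$. Let $\kappa_n=j^n(\crit j)<\delta$. For finite $s\subseteq\{\kappa_n\mid n<\omega\}$ we have $f(x\cup s)=f(x\cup j(s))$ for all $x\in[\kappa_0]^{<\omega}$. Applying $j^m$ to this statement shows that the colour of a finite set of $\kappa_n$'s is unchanged when its members from $\kappa_m$ on are shifted up one step. So $\{\kappa_n\mid n<\omega\}$ is homogeneous. By absoluteness of well-foundedness, $f$ has an infinite homogeneous set in $V$. Thus $\delta\to(\omega)^{<\omega}_\gamma$.
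\end{proof}

\section{Virtually rank-Berkeley cardinals}\label{sec.rb}

In this section we virtualise the rank-Berkeley cardinals and compare them with the virtually Berkeley cardinals.

\begin{definition}
Let $A$ be a class. An ordinal $\delta>0$ is \textbf{virtually $A$-rank-Berkeley} if for all $\gamma<\delta<\beta$ there is a generic elementary embedding $j\colon\cV^A_\beta\to\cV^A_\beta$ with $\gamma<\crit j<\delta$ and $j(\delta)=\delta$. We omit $A$ when it is empty.
\end{definition}

Such a $\delta$ is a limit of inaccessible cardinals, so it is a cardinal. If $\gamma<\delta<\beta$ and there is no such $j$, we call $(\gamma,\beta)$ a \textbf{counterexample} for $\delta$. Being a counterexample is correctly expressed in $\cV^A_{\beta+\omega}$.

\begin{lemma}\label{lem.counter}
Suppose that $\delta>0$ is not virtually $A$-rank-Berkeley. Then there is $\gamma<\delta$ such that for all sufficiently large $\theta$, every $(\theta,A)$-embedding $\pi$ with $\pi(\delta)=\delta$ satisfies $\pi(\gamma)=\gamma$ and $\crit\pi\notin(\gamma,\delta)$.
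\end{lemma}

\begin{proof}
Choose a counterexample $(\gamma,\beta)$, minimising first $\beta$ and then $\gamma$, and let $\theta>|V_{\beta+\omega}|$. The domain and the target of $\pi$ both compute $\cV^A_{\beta+\omega}$ correctly, so both see that $(\gamma,\beta)$ is the least counterexample for $\delta$. Hence $\pi$ fixes $\gamma$ and $\beta$. It therefore restricts to an elementary embedding $\cV^A_\beta\to\cV^A_\beta$ fixing $\delta$, whose critical point cannot lie in $(\gamma,\delta)$.
\end{proof}

\begin{proposition}\label{prop.basic}
Let $A$ be a class.
\begin{enumerate}
\item If $\delta$ is virtually $A$-rank-Berkeley, and $A'$ is first-order definable from $A$ and parameters in $V_\delta$, then $\delta$ is virtually $A'$-rank-Berkeley.
\item A limit of virtually $A$-rank-Berkeley cardinals is virtually $A$-rank-Berkeley.
\item Every virtually $A$-rank-Berkeley cardinal is a limit of virtually $A$-pre-extendible cardinals.
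\end{enumerate}
\end{proposition}

\begin{proof}
(i) Suppose not, and take $\gamma$ and a large $\theta>\delta$ as in Lemma~\ref{lem.counter} for $A'$. Choose a limit $\beta>\theta$ such that $\cV^A_\beta$ reflects the definition of $A'$. Take a generic $j\colon\cV^A_\beta\to\cV^A_\beta$ fixing $\delta$ whose critical point is below $\delta$ and above both $\gamma$ and the ranks of the parameters. Then $j$ restricts to a $(\theta,A')$-embedding $\cH^{A'}_\theta\to\cH^{A'}_{j(\theta)}$, contradicting the choice of $\gamma$.

(ii) It suffices to show that if $\delta'$ is virtually $A$-rank-Berkeley and $\gamma<\delta'\leq\xi<\beta$, then there is a generic $j\colon\cV^A_\beta\to\cV^A_\beta$ with $\gamma<\crit j<\delta'$ and $j(\xi)=\xi$. Fix $\gamma$ and $\delta'$, and suppose that $(\beta,\xi)$ is the lexicographically least pair for which this fails. It is definable in $\cV^A_{\beta+\omega}$ from $\gamma$ and $\delta'$. So it is fixed by any generic self-embedding of $\cV^A_{\beta+\omega}$ which fixes $\delta'$ and has critical point in $(\gamma,\delta')$. Restricting such an embedding to $V_\beta$ gives a contradiction.

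(iii) Let $\delta$ be virtually $A$-rank-Berkeley and $\gamma<\delta$. By replacement, a single $\kappa\in(\gamma,\delta)$ is the critical point of a generic self-embedding of $\cV^A_\beta$ for arbitrarily large limit $\beta$. The restrictions of these embeddings to the sets $H_\theta$ show that $\kappa$ is virtually $A$-pre-extendible.
\end{proof}

\begin{proposition}\label{prop.berkeley}
Let $\delta$ be a cardinal.
\begin{enumerate}
\item If $\delta$ is virtually Berkeley, then it is virtually $A$-rank-Berkeley for every class $A$.
\item If $W$ is a class well-order of $V$ and $\delta$ is virtually $W$-rank-Berkeley, then $\delta$ is virtually Berkeley.
\item If $\delta$ is virtually rank-Berkeley, then it is virtually Berkeley in $\hod$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), restrict a generic self-embedding of $V_{\beta+\omega}$ which fixes the triple $(\beta,\delta,A\cap V_\beta)$.

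For (ii), suppose that there are a transitive $M\supseteq\delta$ and $\gamma<\delta$ such that no generic $M\to M$ has critical point in $(\gamma,\delta)$. Take $M$ to be $W$-least among such sets of minimal rank, and fix a corresponding $\gamma$. Then $M$ is definable from $\delta$ in $\cV^W_\beta$ for a large limit $\beta$. A generic self-embedding of $\cV^W_\beta$ which fixes $\delta$ and has critical point in $(\gamma,\delta)$ fixes $M$, and its restriction to $M$ gives a contradiction.

For (iii), let $M$ be the least witness, in the canonical well-order of $\hod$, that $\delta$ is not virtually Berkeley in $\hod$. By reflection, $M$ is definable from $\delta$ in some $V_\beta$. As in (ii) we get generic embeddings $M\to M$ with critical points cofinal in $\delta$, and by Lemma~\ref{lem.abs} there are such generic embeddings over $\hod$.
\end{proof}

\section{Virtually pre-strong and pre-Woodin cardinals}\label{sec.local}

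We now show that virtually rank-Berkeley cardinals account for the difference between the notions with and without ``pre''. The first lemma takes over the role of Kunen's Inconsistency.

\begin{lemma}\label{lem.fixed}
Let $\kappa\leq\zeta$. Suppose that for arbitrarily large $\theta$ there is a $(\theta,A)$-embedding which has critical point $\kappa$ and fixes $\zeta$. Then there is a virtually $A$-rank-Berkeley cardinal in $(\kappa,\zeta]$.
\end{lemma}

\begin{proof}
Let $\delta\geq\kappa$ be least with the property assumed of $\zeta$. Clearly $\delta>\kappa$. If $\delta$ is not virtually $A$-rank-Berkeley, take $\gamma<\delta$ from Lemma~\ref{lem.counter}. For large $\theta$, the embeddings with critical point $\kappa$ which fix $\delta$ also fix $\gamma$, and $\kappa\notin(\gamma,\delta)$. So $\kappa\leq\gamma<\delta$, contradicting the minimality of $\delta$.
\end{proof}

The second lemma brings the target of an embedding into $V$, by the method of \cite[Theorem 3.4]{DGN}. Put $\nu_\theta=|H_\theta|^+$. Let $S(\kappa,\theta)$ say that there is a $(\theta,A)$-embedding $\sigma$ with $\crit\sigma=\kappa$ and $\sigma(\kappa)>\theta$ whose target belongs to $H_{\nu_\theta}$. This implies that $\kappa$ is virtually $(\theta,A)$-strong, and it is correctly expressed in $\cV^A_{\nu_\theta+\omega}$.

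\begin{lemma}\label{lem.small}
Let $\kappa<\theta$ and let $\lambda>|V_{\nu_\theta+\omega}|$ be regular. If there is a $(\lambda,A)$-embedding $\pi$ with $\crit\pi=\kappa$ and $\pi(\kappa)>\theta$, then $S(\kappa,\theta)$ holds.
\end{lemma}

\begin{proof}
Let $(M,\in,B)$ be the target of $\pi$ and let $\cN=\pi(\cH^A_\theta)\in M$. By Lemma~\ref{lem.abs}, $M$ has a winning strategy $\tau$ for II in the game for an embedding $\cH^A_\theta\to\cN$ which is the identity on $\kappa$ and sends $\kappa$ to $\pi(\kappa)$. In $M$, take $X\prec\cN$ of size $|H_\theta|$ containing $H_\theta\cup\{\theta,\pi(\kappa)\}$ and all the replies of $\tau$. Let $\bar\cN$ be its transitive collapse, which lies in $H_{\nu_\theta}^M=H_{\nu_\theta}$.

The collapse is the identity on $H_\theta\cup\{\theta\}$ and sends $\pi(\kappa)$ to an ordinal above $\theta$. So $H_\theta^{\bar\cN}=H_\theta$, and the predicate of $\bar\cN$ agrees with $A$ on $H_\theta$. Composing $\tau$ with the collapse wins the corresponding game into $\bar\cN$. By Lemma~\ref{lem.abs}, $\bar\cN$ witnesses $S(\kappa,\theta)$ in $V$.
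\end{proof}

Call an ordinal $\delta$ \textbf{$A$-correct} if whenever $a\in V_\delta$ and $\cV^A_\alpha\models\varphi(a)$ for some $\alpha$, there is such an $\alpha$ below $\delta$. For $A=\emptyset$ and $\delta=\beth_\delta$ this says that $V_\delta\prec_{\Sigma_2}V$.

\begin{theorem}\label{thm.local}
Let $A$ be a class and $\kappa$ a cardinal.
\begin{enumerate}
\item If $\kappa$ is faintly $A$-pre-strong but not virtually $A$-strong, then above $\kappa$ there is a virtually $A$-rank-Berkeley cardinal which is not $A$-correct.
\item If $\kappa$ is virtually $A$-pre-extendible but not virtually $A$-extendible, then above $\kappa$ there is a virtually $A$-rank-Berkeley cardinal.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P(\xi,\theta)$ be $S(\xi,\theta)$ in case (i), and ``$\xi$ is virtually $(\theta,A)$-extendible'' in case (ii). Let $g(\xi)$ be the least $\theta>\xi$ for which $P(\xi,\theta)$ fails, if there is one. By assumption $g(\kappa)$ is defined. By reflection, fix $\beta=\beth_\beta>\kappa$ such that $\cV^A_\beta$ computes $P$, $g$ and the domain of $g$ correctly.

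Let $\lambda>\beta$ be any regular cardinal and let $\pi$ be a $(\lambda,A)$-embedding with critical point $\kappa$. In case (ii) we choose its target to be of the form $\cH^A_\mu$. We have
\begin{equation}\label{eq.low}
\pi(\kappa)\leq g(\kappa),
\end{equation}
since otherwise $P(\kappa,g(\kappa))$ would hold, by Lemma~\ref{lem.small} in case (i) and by restricting $\pi$ in case (ii).

The structure $\cN=\pi(\cV^A_\beta)$ has $\cV^A_\beta$ as a rank-initial segment, and it evaluates $P(\xi,\theta)$ correctly for $\xi<\theta<\beta$. In case (i) this is because $P(\xi,\theta)$ depends only on $\cV^A_{\nu_\theta+\omega}$. In case (ii) we have $\cN=\cV^A_{\pi(\beta)}$, which contains all the witnesses to $P$ in $\cV^A_\beta$ and contains no false ones. Hence
\begin{equation}\label{eq.agree}
g^{\cN}(\xi)=g(\xi)\quad\text{for all $\xi\leq\kappa$ in the domain of $g$.}
\end{equation}

If $\kappa$ were closed under $g$, then $\pi(\kappa)$ would be closed under $g^{\cN}$, and \eqref{eq.agree} would give $g(\kappa)<\pi(\kappa)$, contrary to \eqref{eq.low}. So there is a least $\xi<\kappa$ with $g(\xi)\geq\kappa$. It does not depend on $\pi$, and by \eqref{eq.agree}
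\[
\pi(g(\xi))=g^{\cN}(\xi)=g(\xi).
\]
As $\lambda$ was arbitrarily large, Lemma~\ref{lem.fixed} gives a virtually $A$-rank-Berkeley $\delta\in(\kappa,g(\xi)]$.

Finally, in case (i) consider the statement ``there is no largest ordinal, and for some $\theta>\xi$ the set $V_{\nu_\theta+\omega}$ exists and $S(\xi,\theta)$ fails''. It holds in $\cV^A_\beta$, but in no $\cV^A_\alpha$ with $\alpha\leq g(\xi)$. So $\delta$ is not $A$-correct.
\end{proof}

Together with Proposition~\ref{prop.berkeley}(iii) and Lemma~\ref{lem.erdos}, this shows that above a virtually pre-strong cardinal which is not virtually strong there is an $\omega$-\Erdos\ cardinal of $\hod$. So Wilson's question has a positive answer when $V=\hod$.

Both parts of the theorem have converses.

\begin{theorem}\label{thm.exact}
Let $A$ be a class and $\gamma$ an ordinal.
\begin{enumerate}
\item Every faintly $A$-pre-strong cardinal above $\gamma$ is virtually $A$-strong if and only if every virtually $A$-rank-Berkeley cardinal above $\gamma$ is $A$-correct.
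\item Every virtually $A$-pre-extendible cardinal above $\gamma$ is virtually $A$-extendible if and only if there is no virtually $A$-rank-Berkeley cardinal above $\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications from right to left follow from Theorem~\ref{thm.local}.

For the other direction of (i), let $\delta>\gamma$ be virtually $A$-rank-Berkeley and not $A$-correct. Fix $a\in V_\delta$ and $\varphi$ such that the least $\alpha$ with $\cV^A_\alpha\models\varphi(a)$ is at least $\delta$. By Proposition~\ref{prop.basic}(iii) there is a virtually $A$-pre-extendible $\kappa<\delta$ above $\gamma$ and $\rank(a)$. If $\theta>|V_\alpha|$, then every $(\theta,A)$-embedding $\pi$ with critical point $\kappa$ fixes $a$, and hence fixes $\alpha$. So $\pi(\kappa)<\alpha<\theta$, and $\kappa$ is not virtually $A$-strong.

For (ii), let $\delta$ be the least virtually $A$-rank-Berkeley cardinal above $\gamma$, and let $\kappa\in(\gamma,\delta)$ be virtually $A$-pre-extendible. Take $\theta>\delta$ so large that every ordinal in $(\gamma,\delta)$ has a counterexample $(\gamma',\beta)$ with $V_{\beta+\omega}\in H_\theta$. Then for every $\mu\geq\theta$, the structure $\cH^A_\mu$ sees that $\delta$ is the least ordinal above $\gamma$ with no counterexample. So every generic $\pi\colon\cH^A_\theta\to\cH^A_\mu$ with critical point $\kappa$ fixes $\delta$, and hence has $\pi(\kappa)<\delta<\theta$.
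\end{proof}

We turn to the consequences for $\on$, still without assuming global choice.

\begin{theorem}\label{thm.global}
\leavevmode
\begin{enumerate}
\item $\on$ is faintly pre-Woodin if and only if either $\on$ is virtually Woodin, or for every class $A$ there is a virtually $A$-rank-Berkeley cardinal.
\item The virtual \Vopenka\ principle holds if and only if either $\on$ is virtually Woodin, or for every class $A$ there is a proper class of virtually $A$-rank-Berkeley cardinals.
\end{enumerate}
\end{theorem}

\begin{proof}
$(\Rightarrow)$: Suppose that the second alternative fails. Fix $A_0$ and $\gamma$ such that there is no virtually $A_0$-rank-Berkeley cardinal above $\gamma$, with $\gamma=0$ in case (i). Given a class $A$, there is a faintly $(A\oplus A_0)$-pre-strong $\kappa>\gamma$, by assumption in case (i) and by Theorem~\ref{thm.GH} in case (ii). By Proposition~\ref{prop.basic}(i) there is no virtually $(A\oplus A_0)$-rank-Berkeley cardinal above $\kappa$. So by Theorem~\ref{thm.local}, $\kappa$ is virtually $(A\oplus A_0)$-strong, and hence virtually $A$-strong.

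$(\Leftarrow)$: The second alternatives suffice by Proposition~\ref{prop.basic}(iii) and Theorem~\ref{thm.GH}. It remains to derive the virtual \Vopenka\ principle when $\on$ is virtually Woodin. This is shown in \cite[Section 4]{DGN}, and we check that global choice is not needed.

Let $\mathcal C$ be a proper class of structures whose language lies in $V_\gamma$. Let $A=\mathcal C\oplus\{\gamma\}$ and let $\kappa$ be virtually $A$-strong. Choose $\cM\in\mathcal C$ whose rank is the $\kappa$-th among the ranks of members of $\mathcal C$. For a large $\theta$, take a $(\theta,A)$-embedding $\pi$ with $\crit\pi=\kappa$ and $\pi(\kappa)>\theta$. It fixes $\gamma$, so $\gamma<\kappa$, and $\pi$ restricts to an elementary embedding $\cM\to\pi(\cM)$. In the target of $\pi$, the structures $\cM$ and $\pi(\cM)$ belong to its version of $\mathcal C$, and have the $\kappa$-th and the $\pi(\kappa)$-th rank respectively. By Lemma~\ref{lem.abs} the target believes that there is a generic embedding between two distinct members of that class. So $\cH^A_\theta$ believes this of $\mathcal C$, and it is correct.
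\end{proof}

With a global well-order, Proposition~\ref{prop.berkeley} and Lemma~\ref{lem.erdos} turn Theorems~\ref{thm.local} and~\ref{thm.global} into statements about $\omega$-\Erdos\ cardinals. Part (ii) below recovers \cite[Theorem 5.10]{DGN}.

\begin{corollary}[$\gbc$]\label{cor.gbc}
Let $W$ be a class well-order of $V$.
\begin{enumerate}
\item If there is no $\omega$-\Erdos\ cardinal above $\kappa$, then for every class $A$, $\kappa$ is faintly $(A\oplus W)$-pre-strong if and only if it is virtually $(A\oplus W)$-strong.
\item $\on$ is faintly pre-Woodin if and only if $\on$ is virtually Woodin or there is an $\omega$-\Erdos\ cardinal.
\item The virtual \Vopenka\ principle holds if and only if $\on$ is virtually Woodin or there is a proper class of $\omega$-\Erdos\ cardinals.
\end{enumerate}
\end{corollary}

Question 6.2 of \cite{DGN} asks whether the consistency of one virtually Berkeley cardinal implies the consistency of the following theory.

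\begin{corollary}
The theory $\gbc$ + the virtual \Vopenka\ principle + ``$\on$ is not Mahlo'' proves that there is a proper class of $\omega$-\Erdos\ cardinals, and is equiconsistent with $\zfc$ plus this statement. Its consistency strength is therefore strictly greater than that of a virtually Berkeley cardinal.
\end{corollary}

\begin{proof}
If $\on$ is virtually Woodin then it is Mahlo \cite[Proposition 4.4]{DGN}, so the first claim follows from Corollary~\ref{cor.gbc}(iii). The converse consistency implication is in \cite[Theorem 3.5]{W1}. If $\eta$ is the second $\omega$-\Erdos\ cardinal, then $V_\eta$ is a set model of $\zfc$ with a virtually Berkeley cardinal, which gives the last claim.
\end{proof}

\section{Destroying $\omega$-\Erdos\ cardinals}\label{sec.forcing}

In this section we show that the well-order in Corollary~\ref{cor.gbc} cannot be removed. We work in $\zfc$.

For inaccessible $\eta$, let $\bC_\eta$ consist of the closed bounded subsets of $\eta$ which contain no infinite regular cardinal, ordered by end-extension. It has size $\eta$. For an infinite cardinal $\lambda<\eta$, the conditions with maximum above $\lambda$ form a dense ${\leq}\lambda$-closed set, because the supremum of a strictly descending sequence of at most $\lambda$ such conditions is singular. The union of a generic filter is a club in $\eta$ which contains no infinite regular cardinal. So $\eta$ is not Mahlo in any model containing this club.

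We call a nonempty condition $b$ a \textbf{block}. If $c$ is a condition with $c\subseteq\min b$, then $c\cup b$ is a condition extending $c$.

\begin{lemma}\label{lem.block}
Let $\eta$ be inaccessible, let $\alpha<\eta$, and let $\mathcal D$ be a family of fewer than $\eta$ dense open subsets of $\bC_\eta$. Then there is a block $b$ with $\min b>\alpha$ such that $c\cup b\in D$ for all $c\in\bC_\eta\cap V_\alpha$ and all $D\in\mathcal D$.
\end{lemma}

\begin{proof}
List the pairs $(c,D)$ as $(c_i,D_i)$ for $i<\lambda$, where $\lambda<\eta$ is an infinite cardinal above $\alpha$. We build a descending sequence of blocks, starting from $b^0=\{\lambda+1\}$. Given $b^i$, extend $c_i\cup b^i$ to some $d\in D_i$ and let $b^{i+1}=d\setminus c_i$. At limit stages take the closure of the union. Then $b=b^\lambda$ works, since the $D_i$ are open.
\end{proof}

A poset is \textbf{${\leq}\eta$-distributive} if every intersection of $\eta$ dense open sets is dense. The factors $\bS$ and $\bQ$ in the next theorem are needed only for Theorem~\ref{thm.class}, and can be taken to be trivial on a first reading.

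\begin{theorem}\label{thm.main}
Let $\eta$ be $\omega$-\Erdos, let $\bS\in V_\eta$ be a poset, and let $\bQ$ be a ${\leq}\eta$-distributive poset. Then $\bP=\bS\times\bC_\eta\times\bQ$ forces that $\eta$ is virtually rank-Berkeley and is not $\omega$-\Erdos.
\end{theorem}

\begin{proof}
Write $\bC=\bC_\eta$. Since $\eta$ is not Mahlo in the extension, it is not $\omega$-\Erdos\ there.

Fix $\gamma<\eta<\beta$ and a condition $(s,c,r)\in\bP$. Increasing $\gamma$, we may assume that it is infinite and that $\bS,c\in V_\gamma$. Let $\Phi(\gamma,\eta,\beta)$ be the statement
\begin{quote}
$V_{\beta+\omega}$ exists, and there is a generic elementary $j\colon V_\beta\to V_\beta$ with $\gamma<\crit j<\eta$ and $j(\eta)=\eta$.
\end{quote}
We must find an extension of $(s,c,r)$ which forces it. Choose $\theta$ such that $\bP,\beta\in H_\theta$ and $\bP$ forces $|V_{\beta+\omega}|<\theta$. In every extension $V[G]$ by $\bP$, the model $H_\theta[G]=H_\theta^{V[G]}$ contains $V_{\beta+\omega}^{V[G]}$ and evaluates $\Phi$ correctly. So it suffices to find an extension of $(s,c,r)$ which forces $\Phi(\gamma,\eta,\beta)$ over $H_\theta$.

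\medskip
\textit{Step 1: the structure.} Let $\cH_0$ be $(H_\theta,\in)$ together with a well-order of $H_\theta$ and constants for $\gamma,\eta,\beta,\bS,\bQ,s,c,r$. By distributivity, choose $r=r_0\geq r_1\geq\cdots$ in $\bQ$ such that $r_{n+1}$ lies in every dense open subset of $\bQ$ which is definable in $\cH_0$ from $r_0,\dots,r_n$ and parameters in $V_\eta$. Let $\cH$ be $\cH_0$ with constants added for all the $r_n$. Then every dense open subset of $\bQ$ which is definable in $\cH$ from parameters in $V_\eta$ contains some $r_n$.

\medskip
\textit{Step 2: indiscernible blocks.} For $\alpha<\eta$, let $b(\alpha)$ be a block given by Lemma~\ref{lem.block} for $\alpha$ and the family of all dense open subsets of $\bC$ which are definable in $\cH$ from parameters in $V_\alpha$. Let $E$ be the club of limit ordinals $\alpha\in(\gamma,\eta)$ such that $b(\alpha')\in V_\alpha$ for all $\alpha'<\alpha$. Colour each increasing tuple $(\xi_1,\dots,\xi_n)$ from $E$ by the type of $(b(\xi_1),\dots,b(\xi_n))$ in $\cH$ over $V_\gamma$. There are at most $2^{|V_\gamma|}<\eta$ colours, so there is a homogeneous set $\alpha_0<\alpha_1<\cdots$ in $E$. Put $b_n=b(\alpha_n)$. Then
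\[
c,b_0,\dots,b_{n-1}\in V_{\alpha_n}\quad\text{and}\quad \alpha_n<\min b_n.
\]

Let $X$ be the set of elements definable in $\cH$ from the $b_n$. It is a countable elementary substructure of $\cH$. By homogeneity,
\[
j_0\bigl(t(b_0,\dots,b_n)\bigr)=t(b_1,\dots,b_{n+1})\qquad(t\text{ a Skolem term of }\cH)
\]
defines an elementary embedding $j_0\colon X\to X$. It fixes all the constants. It also fixes every $x\in X\cap V_\gamma$, because $x$ is allowed as a parameter in the types. It moves the ordinal $\min b_0<\eta$ to $\min b_1$.

\medskip
\textit{Step 3: two generic sequences.} Define conditions in $\bC\cap X$ by
\[
p_n=c\cup b_0\cup\dots\cup b_n,\qquad q_n=c\cup b_1\cup\dots\cup b_{n+1}.
\]
Both sequences are descending, and $j_0(p_n)=q_n$. We claim that every dense open $D\subseteq\bC\times\bQ$ in $X$ contains $(p_k,r_k)$ and $(q_k,r_k)$ for all large $k$.

For each $d\in\bC$, the set of $r'\in\bQ$ such that $(d',r')\in D$ for some $d'\leq d$ is dense open. The intersection of these $\eta$ sets is dense open, and is definable in $\cH$ from finitely many $b_n$. By Step 1 it contains some $r_m$. This means that
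\[
D'=\{d\in\bC\mid(d,r_m)\in D\}
\]
is dense open in $\bC$. Choose $n\geq 2$ such that $D'$ is definable in $\cH$ from $b_0,\dots,b_{n-1}$. These parameters lie in $V_{\alpha_n}$, as do the conditions $p_{n-1}$ and $q_{n-2}$. By the choice of $b_n=b(\alpha_n)$, both
\[
p_n=p_{n-1}\cup b_n\quad\text{and}\quad q_{n-1}=q_{n-2}\cup b_n
\]
belong to $D'$. Since $D$ is open, the claim follows.

\medskip
\textit{Step 4: lifting the shift.} Let $M$ be the transitive collapse of $X$, write $\bar x$ for the image of $x\in X$, and let $j\colon M\to M$ be the embedding induced by $j_0$. Let $K$ and $K'$ be the filters on $\bar\bC\times\bar\bQ$ generated by the conditions $(\bar p_n,\bar r_n)$ and $(\bar q_n,\bar r_n)$ respectively. By Step 3 both are $M$-generic.

The two filters have the same $\bar\bQ$-part. Their $\bar\bC$-parts consist of the conditions which are initial segments of $C=\bigcup_n\bar p_n$ and of $C'=\bigcup_n\bar q_n$ respectively. Now
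\[
C'=C\setminus\bar b_0,\qquad C=C'\cup\bar b_0,\qquad \bar b_0\in M.
\]
Hence $M[K]=M[K']$. This model is countable, so we can choose a filter $h\subseteq\bar\bS$ which is generic over it and contains $\bar s$. By the product lemma, $G=h\times K$ and $G'=h\times K'$ are $M$-generic for $\bar\bP$, and $M[G]=M[G']$. Call this model $N$.

The embedding $j$ fixes $\bar\bP$, fixes $\bar\bS$ pointwise, and sends $(\bar p_n,\bar r_n)$ to $(\bar q_n,\bar r_n)$. So $j[G]\subseteq G'$, and therefore $j^+(\tau^G)=j(\tau)^{G'}$ defines an elementary embedding
\[
j^+\colon N\to N
\]
extending $j$. It fixes $\bar\beta$, $\bar\eta$ and all ordinals up to and including $\bar\gamma$, and it moves an ordinal below $\bar\eta$.

\medskip
\textit{Step 5: conclusion.} The model $N$ is a transitive model of $\zfc^-$. By the choice of $\theta$ and elementarity, it satisfies that $V_{\bar\beta+\omega}$ exists. The restriction of $j^+$ to $V_{\bar\beta}^N$ is an elementary self-embedding which fixes $\bar\eta$ and has critical point in $(\bar\gamma,\bar\eta)$. By Lemma~\ref{lem.abs}, $N\models\Phi(\bar\gamma,\bar\eta,\bar\beta)$. Since $(\bar s,\bar c,\bar r)\in G$, some extension of this condition forces $\Phi(\bar\gamma,\bar\eta,\bar\beta)$ over $M$. As $X\prec H_\theta$, some extension of $(s,c,r)$ forces $\Phi(\gamma,\eta,\beta)$ over $H_\theta$.
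\end{proof}

The embedding $j^+$ moves the generic club $C$ to $C'$. This is why the proof makes $\eta$ virtually rank-Berkeley without making it virtually Berkeley. We can now answer \cite[Question 1.7]{W1} and \cite[Question 6.3]{DGN}.

\begin{corollary}\label{cor.wilson}
The following are equiconsistent over $\zfc$.
\begin{enumerate}
\item There is an $\omega$-\Erdos\ cardinal.
\item There is no $\omega$-\Erdos\ cardinal and no virtually Berkeley cardinal, but there is a cardinal which is virtually pre-strong and weakly remarkable, and is neither virtually strong nor $\Sigma_2$-reflecting.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (ii) gives an $\omega$-\Erdos\ cardinal in $L$ by \cite[Theorem 1.5]{W1}.

Assume (i). Passing to $L$, and cutting the universe at the second $\omega$-\Erdos\ cardinal if there is one, we may assume that $V=L$ and that there is exactly one $\omega$-\Erdos\ cardinal $\eta$. Let $G\subseteq\bC_\eta$ be generic. By Theorem~\ref{thm.main} and downward absoluteness, $L[G]$ has no $\omega$-\Erdos\ cardinal. By Lemma~\ref{lem.erdos} it has no virtually Berkeley cardinal.

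By Theorem~\ref{thm.main} and Proposition~\ref{prop.basic}(iii), there is a virtually pre-extendible $\kappa<\eta$ in $L[G]$. It is virtually pre-strong and weakly remarkable. The $\Sigma_2$ statement ``$L$ has an $\omega$-\Erdos\ cardinal'' holds in $L[G]$ and fails in $V_\kappa^{L[G]}$. So $\kappa$ is not $\Sigma_2$-reflecting, and hence is not virtually strong.
\end{proof}

Next we destroy all $\omega$-\Erdos\ cardinals at once.

\begin{theorem}\label{thm.class}
There is a definable class forcing which preserves $\zfc$ and forces that there are no $\omega$-\Erdos\ cardinals, and that every $\omega$-\Erdos\ cardinal of the ground model is virtually rank-Berkeley.
\end{theorem}

\begin{proof}
Let $\bP$ be the product, with set-sized supports, of the posets $\bC_\eta$ for all $\omega$-\Erdos\ $\eta$. For an infinite cardinal $\mu$ we have $\bP\cong\bP_{\leq\mu}\times\bP_{>\mu}$ and $|\bP_{\leq\mu}|\leq2^\mu$. Put $\lambda=(2^\mu)^+$, which is smaller than every $\omega$-\Erdos\ cardinal above $\mu$. The conditions in $\bP_{>\mu}$ all of whose nontrivial coordinates have maximum above $\lambda$ form a dense ${\leq}\lambda$-closed subclass. So the usual argument for Easton products \cite[Chapter 15]{Jech}, carried out in these dense subclasses, shows that a generic extension $V[G]$ satisfies $\zfc$. It is the union of the models $V[G_{\leq\mu}]$.

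An $\omega$-\Erdos\ cardinal of $V[G]$ would be $\omega$-\Erdos\ in $V$, and so would not be Mahlo in $V[G]$. Hence there is none.

Let $\eta$ be $\omega$-\Erdos\ in $V$, and suppose first that it is not a limit of $\omega$-\Erdos\ cardinals. For $\mu>\eta$ we have
\[
\bP_{\leq\mu}\cong\bP_{<\eta}\times\bC_\eta\times\bP_{(\eta,\mu]}.
\]
The first factor is in $V_\eta$, and the last has a dense ${\leq}\eta$-closed subset. By Theorem~\ref{thm.main}, $\eta$ is virtually rank-Berkeley in $V[G_{\leq\mu}]$. Each $V_{\beta+\omega}^{V[G]}$ is a rank-initial segment of one of these models, so $\eta$ is virtually rank-Berkeley in $V[G]$. Every other $\omega$-\Erdos\ cardinal of $V$ is a limit of cardinals of the kind just treated, and Proposition~\ref{prop.basic}(ii) applies to it.
\end{proof}

\begin{corollary}\label{cor.definable}
The following theories are equiconsistent.
\begin{enumerate}
\item $\zfc$ + there is a proper class of $\omega$-\Erdos\ cardinals.
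\item $\gbac$ + the virtual \Vopenka\ principle + $\on$ is not Mahlo + there are no virtually strong cardinals and no virtually Berkeley cardinals.
\end{enumerate}
Moreover, the classes of the model of (ii) can be taken to be its definable classes.
\end{corollary}

\begin{proof}
In a model of (ii), $\on$ is not virtually Woodin, so Theorem~\ref{thm.global} gives a proper class of virtually rank-Berkeley cardinals. By Proposition~\ref{prop.berkeley}(iii) and Lemma~\ref{lem.erdos}, $\hod$ satisfies (i).

Assume (i). Passing to $L$, and cutting the universe at the least inaccessible limit of $\omega$-\Erdos\ cardinals if there is one, we may assume that $V=L$ and that every limit of $\omega$-\Erdos\ cardinals is singular. Let $L[G]$ be given by Theorem~\ref{thm.class}, and equip it with the classes definable from parameters in $(L[G],\in)$. It has no virtually Berkeley cardinals, by Lemma~\ref{lem.erdos}, and it has a proper class of virtually rank-Berkeley cardinals. For each definable class $A$, all sufficiently large ones are virtually $A$-rank-Berkeley, by Proposition~\ref{prop.basic}(i). So the virtual \Vopenka\ principle holds by Theorem~\ref{thm.global}.

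The limits of $\omega$-\Erdos\ cardinals of $L$ form a definable club of singular ordinals, so $\on$ is not Mahlo. A $\Sigma_2$-reflecting cardinal would belong to this club. So there is none, and hence there is no virtually strong cardinal.
\end{proof}

In a model of (ii), $\on$ is virtually pre-Woodin by Theorem~\ref{thm.GH} and is not virtually Woodin, although there is no virtually Berkeley cardinal. So global choice cannot be omitted from Theorem 5.10 or Corollary 5.11 of \cite{DGN}. Theorem~\ref{thm.global} is the form of these results which holds without it.

\section{Questions}

The two criteria in Theorem~\ref{thm.exact} look different, but we have not separated them. For $A=\emptyset$ and $\gamma=0$, a separation would be a model in which there are virtually rank-Berkeley cardinals and all of them are $\Sigma_2$-correct.

\begin{question}
Is it consistent that every virtually pre-strong cardinal is virtually strong, while some virtually pre-extendible cardinal is not virtually extendible?
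\end{question}

In the model of Corollary~\ref{cor.wilson} the cardinal $\eta$ is inaccessible but not Mahlo. We do not know how much more of its largeness can be kept.

\begin{question}
Can the least virtually rank-Berkeley cardinal be weakly compact without being $\omega$-\Erdos?
\end{question}

\end{document}
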